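\documentclass[10pt,onecolumn]{IEEEtran}
\usepackage{cite}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{remark}{Remark}

\newcommand{\defeq}{\triangleq}
\newcommand{\E}{\mathbb{E}}
\newcommand{\av}{\boldsymbol{a}}
\newcommand{\bv}{\boldsymbol{b}}
\newcommand{\ev}{\boldsymbol{e}}
\newcommand{\gv}{\boldsymbol{g}}
\newcommand{\hv}{\boldsymbol{h}}
\newcommand{\xv}{\boldsymbol{x}}
\newcommand{\dv}{\boldsymbol{\delta}}
\newcommand{\T}{{\scriptscriptstyle\mathsf{T}}}
\newcommand{\ind}{\mathbf{1}}

\begin{document}

\title{On the Outer Bound for the Topological Broadcast Channel with Alternating CSIT: A Pairwise Perspective}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The rates of a wireless downlink depend on the strength of its links, and on what the transmitter learns about their fading. For the two-user vector broadcast channel, Chen, Elia and Jafar captured both effects in one outer bound on the sum generalized degrees of freedom. The bound holds for every pattern of strong and weak links, and every pattern of perfect, delayed and absent feedback.

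The work here gives a short, self-contained proof of this bound. The proof compares the transmitted codeword with a second codeword, and finds a single quantity that limits the rate of one user and forces interference on the other. Feedback enters through one Gaussian integral, followed by Jensen's inequality when feedback is absent, and additionally by the Cauchy--Schwarz inequality when it is delayed. No virtual receivers, feedback-capacity theorems or deterministic models are needed. The same argument tightens the bound when the two users feed back unequally.
\end{abstract}

\section{Introduction}

In the multiple-input single-output broadcast channel (MISO BC), a multi-antenna transmitter serves single-antenna users, and its ability to keep their signals apart depends on the channel state information at the transmitter (CSIT). This dependence has been studied at high signal-to-noise ratio (SNR) for perfect CSIT~\cite{CS}, delayed CSIT~\cite{MAT}, finite precision CSIT~\cite{DJ}, and CSIT that alternates between perfect, delayed and absent~\cite{TJSP,RHC}. Related converses for unequal link strengths and for parallel channels appear in~\cite{DYJ,JC}.

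Chen, Elia and Jafar~\cite{CEJ} (see also the journal version~\cite{CEJ2}) allowed both the CSIT and the link strengths to alternate. Their main general result, on which all their optimality statements rest, is an outer bound~\cite[Lemma~2]{CEJ} on the sum generalized degrees of freedom (GDoF). It is the minimum of two expressions, which are proved separately. The first proof builds a degraded BC, removes delayed feedback by a theorem of El~Gamal~\cite{EG}, and adds a virtual receiver and an auxiliary sequence. The second uses two virtual receivers, a coupling of their channels, three further auxiliary sequences, and a long chain of inequalities over outputs that are split by CSIT state. For equal link strengths, Rassouli, Hao and Clerckx~\cite{RHC} gave a more compact converse. It invokes~\cite{EG} as well as the aligned image sets bound of Davoodi and Jafar~\cite{DJ}, whose own proof passes through a canonical form, a discretized channel and a counting argument.

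The work here obtains both expressions from one three-step argument on the original Gaussian channel. Beyond the basic rules of entropy, it uses only the inequalities of Fano, Jensen and Cauchy--Schwarz. The whole argument is in Section~\ref{sec:proof}.

Several of its ingredients have precedents. The idea of averaging, over the unknown fading, the chance that two codewords look alike at the unintended receiver comes from~\cite{DJ}, and our treatment of absent CSIT is a continuous form of it. A similar averaging drives Kaufman's proof of Marstrand's projection theorem~\cite{Kau}. Entropy bounds given by the logarithm of an average over a second sample appear in~\cite{HO,KT}, and the use of a well-chosen test density is the duality method of~\cite{LM}. What we add is a pairwise quantity that serves both users directly, and the observation that the same quantity also handles delayed CSIT.

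\section{System model for the topological BC}

\subsection{Channel, topology, and feedback}

We use the model of~\cite{CEJ}. At time $t$, a two-antenna transmitter sends $\xv_t$ with $\|\xv_t\|\le 1$, and the two users observe
\begin{equation}
y_t=\rho^{A_{1,t}/2}\hv_t^\T\xv_t+u_t,\qquad
z_t=\rho^{A_{2,t}/2}\gv_t^\T\xv_t+v_t .
\end{equation}
The entries of $\hv_t,\gv_t$ and the noises $u_t,v_t$ are all independent $\mathcal{CN}(0,1)$ variables. The SNR parameter is $\rho\ge1$, and the exponents $A_{k,t}\in\{1,\alpha\}$, with $0\le\alpha\le1$, mark each link as strong or weak. Both receivers know the collection $\Omega$ of all fading vectors.

The CSIT state $I_{k,t}\in\{P,D,N\}$ says whether the transmitter learns the time-$t$ fading of user~$k$ in time to choose $\xv_t$ ($P$), only after choosing $\xv_t$ ($D$), or never ($N$). The sequence of states $(I_{1,t},I_{2,t},A_{1,t},A_{2,t})$ is fixed and known to all. Each $\xv_t$ is a function of the independent uniform messages $W_1,W_2$ and of the fading learned so far. A randomized code reduces to this case by fixing the best value of its randomness.

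\subsection{Problem statement: GDoF and state statistics}

The quantity of interest is
\[
d_\Sigma=\limsup_{\rho\to\infty}\ \sup\ \frac{R_1+R_2}{\log\rho}
\]
where the supremum is over achievable rate pairs. Let $\lambda_{I_1,I_2}^{A_1,A_2}$ be the limiting fraction of time spent in state $(I_1,I_2,A_1,A_2)$, with marginals $\lambda_{I_1,I_2}$ and $\lambda_{A_1,A_2}$. No symmetry is assumed. The time average of a function $F$ of the state is written
\[
\langle F\rangle\defeq\sum_{I_1,I_2,A_1,A_2}\lambda_{I_1,I_2}^{A_1,A_2}\,F(I_1,I_2,A_1,A_2).
\]

\subsection{Conventions and structure}

For a given state, $M\defeq\max\{A_1,A_2\}$ and $m\defeq\min\{A_1,A_2\}$. We write $p$ for the number of users with $I_k=P$, and $f$ for the number with $I_k\ne N$. Logarithms are natural, rates are in nats, and $\ind\{\bullet\}$ is an indicator.

Section~\ref{sec:outer} states the outer bounds, Section~\ref{sec:practical} applies them, and Section~\ref{sec:proof} contains the main proof. Section~\ref{sec:schemes} recalls the matching schemes, which play no part in the outer bounds.

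\section{Outer bounds}\label{sec:outer}

We begin with a bound that involves the feedback of only one user. Let $\mathcal B_1\defeq\{N\}$ and $\mathcal B_2\defeq\{D,N\}$.

\begin{lemma}\label{lem:one}
For $\mu\in\{1,2\}$, every achievable rate pair satisfies
\begin{equation}\label{eq:one}
\mu R_1+R_2\le\big\langle \mu A_1+A_2-m\,\ind\{I_1\in\mathcal B_\mu\}\big\rangle\log\rho+\log\log(5\rho)+9 ,
\end{equation}
as well as the inequality obtained by exchanging the two users.
\end{lemma}
\begin{IEEEproof}
See the appendix in Section~\ref{sec:proof}.
\end{IEEEproof}

The general outer bound of Chen, Elia and Jafar follows by addition.

\begin{lemma}[General outer bound of~\cite{CEJ}]\label{lem:main}
For any feedback and topology statistics, $d_\Sigma\le\min\{d_\Sigma^{(3)},d_\Sigma^{(4)}\}$, where
\begin{equation}\label{eq:main}
d_\Sigma^{(3)}\defeq\Big\langle M+\frac{1+p}{3}\,m\Big\rangle,\qquad
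d_\Sigma^{(4)}\defeq\Big\langle M+\frac{f}{2}\,m\Big\rangle .
\end{equation}
\end{lemma}
\begin{IEEEproof}
Add \eqref{eq:one} to its exchanged version, divide by $\log\rho$, and let $\rho\to\infty$. In every state $A_1+A_2=M+m$, and there are $2-p$ users with $I_k\in\mathcal B_2$ and $2-f$ users with $I_k\in\mathcal B_1$. The choices $\mu=2$ and $\mu=1$ therefore give
\begin{align*}
3d_\Sigma&\le\langle 3(M+m)-(2-p)m\rangle=3d_\Sigma^{(3)},\\
2d_\Sigma&\le\langle 2(M+m)-(2-f)m\rangle=2d_\Sigma^{(4)},
\end{align*}
as claimed.
\end{IEEEproof}

In~\cite{CEJ} the two averages are written out term by term. For comparison, the coefficients of $\lambda_{I_1,I_2}^{A_1,A_2}$ in \eqref{eq:main} are as follows, where $\leftrightarrow$ allows either order of the users.
\begin{center}
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{|c|c|c|c|c|c|c|}
\hline
 & $P,P$ & $P\leftrightarrow D$ & $P\leftrightarrow N$ & $D,D$ & $D\leftrightarrow N$ & $N,N$\\ \hline
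$d_\Sigma^{(3)}$ & $M+m$ & $M+\frac23m$ & $M+\frac23m$ & $M+\frac13m$ & $M+\frac13m$ & $M+\frac13m$\\ \hline
$d_\Sigma^{(4)}$ & $M+m$ & $M+m$ & $M+\frac12m$ & $M+m$ & $M+\frac12m$ & $M$\\ \hline
\end{tabular}
\end{center}
Setting $(M,m)$ equal to $(1,\alpha)$, $(1,1)$ and $(\alpha,\alpha)$ gives exactly the expressions of~\cite[Lemma~2]{CEJ}. The fixed-topology bound~\cite[Lemma~1]{CEJ} is the special case $\lambda_{1,\alpha}=1$ or $\lambda_{\alpha,1}=1$.

\begin{remark}
Before the addition, the case $\mu=1$ reads
\begin{equation}\label{eq:strong}
d_\Sigma\le\min_{k=1,2}\big\langle M+m\,\ind\{I_k\ne N\}\big\rangle ,
\end{equation}
whereas $d_\Sigma^{(4)}$ is the mean of the same two numbers. For example, when $\lambda_{P,N}^{1,\alpha}=1$, \eqref{eq:strong} gives $1$ while $d_\Sigma^{(4)}=1+\alpha/2$. For $\alpha=1$ this example is the collapse of degrees of freedom proved in~\cite{DJ}.
\end{remark}

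\begin{remark}
In GDoF terms, the case $\mu=2$ of Lemma~\ref{lem:one} is an intermediate inequality of~\cite{CEJ}, and the case $\alpha=1$ is the two-user form of~\cite[Theorem~1]{RHC}. Neither result is used here.
\end{remark}

\section{Optimal sum GDoF of practical feedback schemes}\label{sec:practical}

We now recover the optimal values found in~\cite{CEJ} for strictly uneven topologies, $\lambda_{1,\alpha}+\lambda_{\alpha,1}=1$, where $(M,m)=(1,\alpha)$ throughout. The first statement also covers asymmetric feedback.

\begin{proposition}
For any strictly uneven topology with $\lambda_{P,N}+\lambda_{N,P}=1$, we have $d_\Sigma=1+\alpha\min\{\lambda_{P,N},\lambda_{N,P}\}$. In particular, the best value is $1+\alpha/2$, attained by the symmetric policy.
\end{proposition}
\begin{IEEEproof}
The converse is \eqref{eq:strong}, and the scheme is in Section~\ref{sec:s1}.
\end{IEEEproof}

\begin{proposition}
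For a fixed topology, the best sum GDoF is $1+\alpha/2$ under either of the constraints $\lambda_{P,N}+\lambda_{N,P}=\lambda_{D,N}+\lambda_{N,D}=1/2$ and $\lambda_{P,D}+\lambda_{D,P}=\lambda_{N,N}=1/2$.
\end{proposition}
\begin{IEEEproof}
Both constraints give $\langle f\rangle=1$, so $d_\Sigma^{(4)}=1+\alpha/2$. The schemes are in Section~\ref{sec:s2}.
\end{IEEEproof}

\begin{proposition}
For $\lambda_{D,D}=1$ and $\lambda_{1,\alpha}=\lambda_{\alpha,1}=1/2$, we have $d_\Sigma=1+\alpha/3$.
\end{proposition}
\begin{IEEEproof}
Here $p=0$, so $d_\Sigma^{(3)}=1+\alpha/3$. The scheme is in Section~\ref{sec:s3}.
\end{IEEEproof}

\section{Conclusions}

The work traced both parts of the topological outer bound to one fact: if two codewords are chosen before a fading vector is known, their difference is unlikely to be hidden by that vector. When the vector is never fed back, this fact is used through Jensen's inequality alone. When it is fed back late, one Cauchy--Schwarz step is added, and the resulting square accounts for the weight $2$ in the bound on $2R_1+R_2$.

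\section{Appendix - Proof of the outer bound (Lemma~\ref{lem:one})}\label{sec:proof}

By symmetry it suffices to prove \eqref{eq:one}. Fix $\mu$, $\rho$ and a code of length $n$, and let
\[
S\defeq\{t\le n: I_{1,t}\in\mathcal B_\mu\}.
\]
Let $W_2'$ be a copy of $W_2$ that is independent of everything else. Let $\xv_t'$ be the input that the encoder would send for the messages $(W_1,W_2')$ under the same fading, and put $\dv_t\defeq\xv_t-\xv_t'$, so that $\|\dv_t\|\le2$. We write $\E'$ for the average over $W_2'$ alone, and $\E$ for the full expectation. For $t\in S$ define
\[
L_t\defeq\exp\big(-|u_t+\rho^{A_{1,t}/2}\hv_t^\T\dv_t|^2\big),\qquad
V_t\defeq1+\rho^{A_{1,t}}\|\dv_t\|^2 ,
\]
and for $t\notin S$ set $L_t=V_t=1$. Finally let
\[
L\defeq\prod_{t=1}^nL_t,\qquad V\defeq\prod_{t=1}^nV_t,\qquad \Phi\defeq-\E\log\E'[1/V].
\]
The quantity $\Phi$ measures how widely the codewords spread as the second message varies. It is finite because $1\le V_t\le5\rho$. We will show that user~1 loses at least $\Phi/\mu$, while user~2 gains at most $\Phi$.

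\subsection{Averaging over the unknown fading}

We first show that
\begin{equation}\label{eq:key}
\mu\,\E\log\E'[L]\le-\Phi .
\end{equation}
For $t\in S$, the vector $\dv_t$ does not depend on the pair $(\hv_t,u_t)$. With all other variables fixed, $u_t+\rho^{A_{1,t}/2}\hv_t^\T\dv_t$ is thus $\mathcal{CN}(0,V_t)$. Its squared magnitude is exponential with mean $V_t$, so
\begin{equation}\label{eq:gauss}
\E_{\hv_t,u_t}[L_t]=\frac1{1+V_t}\le\frac1{V_t}.
\end{equation}

\subsubsection{The case $\mu=1$}
The vectors $\hv_t$, $t\in S$, are never fed back, so none of $\dv_1,\dots,\dv_n$ depends on them. By \eqref{eq:gauss}, the average of $L$ over the independent pairs $(\hv_t,u_t)$, $t\in S$, is at most $1/V$. Moving this average inside the logarithm by Jensen's inequality gives \eqref{eq:key}.

\subsubsection{The case $\mu=2$}
By causality, $L_tV_t$ does not depend on the pairs $(\hv_s,u_s)$ with $s\in S$ and $s>t$. We can therefore apply \eqref{eq:gauss} to the elements of $S$ one at a time, from last to first, to get $\E[LV]\le1$. Since $L\le\sqrt L=\sqrt{LV}\sqrt{1/V}$, the Cauchy--Schwarz inequality gives $(\E'[L])^2\le\E'[LV]\,\E'[1/V]$. Taking expected logarithms and using Jensen's inequality,
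\[
2\,\E\log\E'[L]\le\log\E[LV]-\Phi\le-\Phi .
\]

\subsection{Bounding the rate of user 1}

Given $(W_1,\Omega)$, the output $y^n$ is a Gaussian mixture over the second message. Its density, evaluated at the actual output, is
\[
\pi^{-n}\,\E'\prod_{t=1}^n\exp\big(-|y_t-\rho^{A_{1,t}/2}\hv_t^\T\xv_t'|^2\big)\le\pi^{-n}\,\E'[L],
\]
because the factors with $t\in S$ equal $L_t$ and the others are at most $1$. Hence \eqref{eq:key} gives $h(y^n|W_1,\Omega)\ge n\log\pi+\Phi/\mu$. Also $\E|y_t|^2\le1+\rho^{A_{1,t}}\E\|\hv_t\|^2\le3\rho^{A_{1,t}}$, so $h(y^n|\Omega)\le\sum_t\log(3\pi e\rho^{A_{1,t}})$. By Fano's inequality, with $\epsilon_n\to0$,
\begin{equation}\label{eq:R1}
n(R_1-\epsilon_n)\le I(W_1;y^n|\Omega)\le\sum_{t=1}^nA_{1,t}\log\rho+n\log(3e)-\Phi/\mu .
\end{equation}

\subsection{Bounding the rate of user 2}

Let $B_t\defeq A_{2,t}-\min\{A_{1,t},A_{2,t}\}\ind\{t\in S\}$ and $\kappa_t\defeq5\rho^{B_t}$. Then
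\begin{equation}\label{eq:top}
1+\rho^{A_{2,t}}\|\dv_t\|^2\le\kappa_tV_t .
\end{equation}
For $t\in S$ this holds because $B_t\ge0$ and $A_{2,t}\le B_t+A_{1,t}$. For $t\notin S$ it holds because $B_t=A_{2,t}$ and $\|\dv_t\|\le2$.

Put $\eta\defeq1/\log(5\rho)$, so that $\eta<1$ and $V_t^\eta\le e$. The function
\[
q_t(w)\defeq\frac{\eta}{\pi\kappa_t}\Big(1+\frac{|w|^2}{\kappa_t}\Big)^{-1-\eta}
\]
is a probability density on $\mathbb C$, since $\int_0^\infty\eta(1+s)^{-1-\eta}ds=1$. We evaluate it at
\[
w_t\defeq z_t-\rho^{A_{2,t}/2}\gv_t^\T\xv_t'=v_t+\rho^{A_{2,t}/2}\gv_t^\T\dv_t .
\]
With $G_t\defeq1+|v_t|^2+\|\gv_t\|^2$, the Cauchy--Schwarz inequality and \eqref{eq:top} give $|w_t|^2\le(G_t-1)\kappa_tV_t$. Thus $1+|w_t|^2/\kappa_t\le G_tV_t$, and
\begin{equation}\label{eq:q}
q_t(w_t)\ge\frac{\eta}{\pi\kappa_t}(G_tV_t)^{-1-\eta}\ge\frac{\eta}{\pi e\,\kappa_tG_t^2}\cdot\frac1{V_t}.
\end{equation}
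For fixed $(W_1,\Omega)$, the expression $\E'\prod_tq_t(z_t-\rho^{A_{2,t}/2}\gv_t^\T\xv_t')$ is a probability density in $z^n$. Entropy never exceeds cross-entropy, so
\begin{align}
h(z^n|W_1,\Omega)&\le-\E\log\E'\prod_{t=1}^nq_t(w_t)\nonumber\\
&\le\sum_{t=1}^n\log\frac{16\pi e\,\kappa_t}{\eta}+\Phi\label{eq:hz}
\end{align}
where \eqref{eq:hz} uses \eqref{eq:q}, the fact that $G_t$ does not involve $W_2'$, and $\E\log G_t\le\log\E G_t=\log4$. Since $h(z^n|W_1,W_2,\Omega)=n\log(\pi e)$, Fano's inequality gives
\begin{equation}\label{eq:R2}
n(R_2-\epsilon_n)\le I(W_2;z^n|W_1,\Omega)\le\sum_{t=1}^nB_t\log\rho+n\log\big(80\log(5\rho)\big)+\Phi .
\end{equation}

Adding $\mu$ times \eqref{eq:R1} to \eqref{eq:R2} cancels $\Phi$. Dividing by $n$, letting $n\to\infty$, and noting that $2\log(3e)+\log80<9$, we obtain \eqref{eq:one}. This proves Lemma~\ref{lem:one}, and with it Lemma~\ref{lem:main}. \hfill$\blacksquare$

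\section{Appendix - schemes}\label{sec:schemes}

To complete Section~\ref{sec:practical}, we give a condensed version of the schemes of~\cite{CEJ}, which build on~\cite{MAT,TJSP}. Each is a block of two or three channel uses. The block is repeated, and every symbol is coded across the repetitions.\footnote{To meet the states in the required order, cut the time axis into $J$ equal segments, which asymptotically have the same state statistics, and take successive uses of a block from successive segments. The unused fraction of time vanishes as $J\to\infty$.} Symbols are uniform on the unit disc, and inputs are scaled by a constant to meet the power constraint. We write $\ev=[1\ 0]^\T$ and $\hat\hv=\hv/\|\hv\|$, and let $\hv^\perp$ be a unit vector with $\hv^\T\hv^\perp=0$.

A user sees a quantity $s$ \emph{to depth $r$} if, after removing symbols already decoded, it can form $s+\rho^{-r/2}\xi$ with $\E\log(1+\E[|\xi|^2\,|\,\Omega])$ bounded in $\rho$. If $s$ is a symbol, its entropy given this observation and $\Omega$ is then at most $-r\log\rho+O(1)$, so it can carry $r$ GDoF. The condition on $\xi$ always holds below, since the receivers multiply and divide only by Gaussian gains and norms, whose log-magnitudes are integrable.

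\subsection{Scheme for $\lambda_{P,N}+\lambda_{N,P}=1$ and any strictly uneven topology}\label{sec:s1}

Pair a $(P,N)$ use with an $(N,P)$ use. In the former send $(c+\rho^{-\alpha/2}a)\ev+b\hv^\perp$, including $a$ only if $(A_1,A_2)=(1,\alpha)$. User~1 sees $c$ to depth $\alpha$, and then $a$ to depth $A_1-\alpha$. In the latter use do the same with the users exchanged, with fresh private symbols and the same $c$. Both users now know $c$. In the $(P,N)$ use, $a$ reaches user~2 at noise level, so user~2 sees $b$ to depth $A_2$. The other use is symmetric. Each use thus carries $A_1-\alpha+A_2=1$ private GDoF, and with $c$ the pair carries $2+\alpha$. Every unpaired use carries $1$ GDoF to the strong user.

\subsection{Schemes for the fixed topology $\lambda_{1,\alpha}=1$}\label{sec:s2}

Let $\av$ hold two symbols for user~1, let $b$ be a symbol for user~2, and let $s=\hat\gv_1^\T\av$. For the states $(N,D),(P,N)$, send $\av$ and then $s\ev+b\hv_2^\perp$. For the states $(P,D),(N,N)$, send $\av+b\hv_1^\perp$ and then $s\ev$. In both cases user~1 sees $\hat\hv_1^\T\av$ and $s$, and hence both entries of $\av$, to depth $1$. User~2 eliminates $s$ between its two outputs and sees $b$ to depth $\alpha$. Two uses carry $2+\alpha$ GDoF.

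\subsection{Scheme for $\lambda_{D,D}^{1,\alpha}=\lambda_{D,D}^{\alpha,1}=1/2$}\label{sec:s3}

Send two symbols $\av$ for user~1 in topology $(1,\alpha)$, and then two symbols $\bv$ for user~2 in topology $(\alpha,1)$. In a third use, of either topology, send $(c+\rho^{-\alpha/2}s)\ev$. Both users see $c$ to depth $\alpha$, and the strong user then sees its fresh symbol $s$ to depth $1-\alpha$. Let $c$ convey the bounded number $\hat\gv_1^\T\av+\hat\hv_2^\T\bv$, rounded to within $C\rho^{-\alpha/2}$, which fits its rate for a large enough constant $C$.

Using $y_2$, user~1 now sees $\hat\gv_1^\T\av$ to depth $\alpha$. Combining this with $y_1$, it sees one entry of $\av$ to depth $\alpha$, and after decoding that entry, the other to depth $1$. User~2 proceeds symmetrically. Three uses carry $2(1+\alpha)+(1-\alpha)=3+\alpha$ GDoF.

\begin{thebibliography}{99}

\bibitem{CS} G.~Caire and S.~Shamai, ``On the achievable throughput of a multiantenna Gaussian broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~7, 2003.

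\bibitem{MAT} M.~A. Maddah-Ali and D.~Tse, ``Completely stale transmitter channel state information is still very useful,'' \emph{IEEE Trans. Inf. Theory}, vol.~58, no.~7, 2012.

\bibitem{DJ} A.~G. Davoodi and S.~A. Jafar, ``Aligned image sets under channel uncertainty: Settling a conjecture by Lapidoth, Shamai and Wigger on the collapse of degrees of freedom under finite precision CSIT,'' arXiv:1403.1541, 2014.

\bibitem{TJSP} R.~Tandon, S.~A. Jafar, S.~Shamai, and H.~V. Poor, ``On the synergistic benefits of alternating CSIT for the MISO BC,'' arXiv:1208.5071, 2012.

\bibitem{RHC} B.~Rassouli, C.~Hao, and B.~Clerckx, ``DoF analysis of the MIMO broadcast channel with alternating/hybrid CSIT,'' arXiv:1601.07325, 2016.

\bibitem{DYJ} A.~G. Davoodi, B.~Yuan, and S.~A. Jafar, ``GDoF of the MISO BC: Bridging the gap between finite precision and perfect CSIT,'' arXiv:1602.02203, 2016.

\bibitem{JC} H.~Joudeh and B.~Clerckx, ``On the separability of parallel MISO broadcast channels under partial CSIT: A degrees of freedom region perspective,'' arXiv:1905.01283, 2019.

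\bibitem{CEJ} J.~Chen, P.~Elia, and S.~A. Jafar, ``On the vector broadcast channel with alternating CSIT: A topological perspective,'' arXiv:1402.5912, 2014.

\bibitem{CEJ2} J.~Chen, P.~Elia, and S.~A. Jafar, ``On the two-user MISO broadcast channel with alternating CSIT: A topological perspective,'' \emph{IEEE Trans. Inf. Theory}, vol.~61, no.~8, pp.~4345--4366, 2015.

\bibitem{EG} A.~El~Gamal, ``The feedback capacity of degraded broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~24, no.~3, 1978.

\bibitem{Kau} R.~Kaufman, ``On Hausdorff dimension of projections,'' \emph{Mathematika}, vol.~15, 1968.

\bibitem{HO} D.~Haussler and M.~Opper, ``Mutual information, metric entropy and cumulative relative entropy risk,'' \emph{Ann. Statist.}, vol.~25, no.~6, 1997.

\bibitem{KT} A.~Kolchinsky and B.~D. Tracey, ``Estimating mixture entropy with pairwise distances,'' \emph{Entropy}, vol.~19, no.~7, art.~361, 2017.

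\bibitem{LM} A.~Lapidoth and S.~M. Moser, ``Capacity bounds via duality with applications to multiple-antenna systems on flat-fading channels,'' \emph{IEEE Trans. Inf. Theory}, vol.~49, no.~10, 2003.

\end{thebibliography}

\end{document}
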